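\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}

\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{On the permutability of congruence uniform varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of algebras is congruence uniform if, for every congruence on any of its members, all the classes have the same cardinality. McKenzie proved in 1982 that a locally finite congruence uniform variety is congruence permutable.

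We show that congruence uniformity does not imply congruence permutability in general, nor $m$-permutability for any fixed $m$. For each $m\geq2$ we construct a congruence uniform variety that is $(m+1)$-permutable but not $m$-permutable. It is idempotent, finitely based, congruence distributive and generated by its finite members, and it has no cube term. We also prove that every strong Maltsev condition satisfied by all congruence uniform varieties is satisfied by semilattices. In particular, congruence uniform varieties, which are always congruence modular, may require arbitrarily many Day terms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the relationship between two properties that the congruences of groups, rings and quasigroups all enjoy: the classes of any one congruence have the same size, and any two congruences permute. A variety whose members have the first property is called (congruence) {\em uniform}, and one whose members have the second is called (congruence) {\em permutable}. Full definitions are in Section \ref{sec:prelim}.

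Taylor \cite{Taylor} proved that uniformity, unlike permutability, cannot be defined by a Maltsev condition. It does have consequences of this kind. A uniform variety is {\em regular}, meaning that each congruence is determined by any one of its classes, and Hagemann \cite{Hagemann} showed that a regular variety is congruence modular and is $k$-permutable for some $k$; see also \cite{BDT}. Schmidt \cite{Schmidt} found a regular variety that is not permutable, and Barbour and Raftery \cite{BR1,BR2} showed that there is no bound on $k$ for subregular varieties or for ideal determined varieties.

For locally finite varieties, uniformity is much more restrictive than regularity. McKenzie \cite{McKenzie} proved that {\em every locally finite uniform variety is permutable}. The reason is that, by a counting argument, such a variety is {\em coherent}: a subalgebra containing one class of a congruence is a union of classes. Coherence in turn implies permutability. This route is closed in general, since Taylor showed that a uniform variety need not be coherent (we rely on the account in \cite{Chajda}). There remains the question of whether every uniform variety is permutable, or at least $k$-permutable for some universal $k$. We know of no earlier answer to this question.

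We answer both parts negatively, and show that several other possible substitutes for McKenzie's theorem fail as well. Specifically:
\begin{itemize}
\item for each $m\geq2$ there is a uniform variety that is $(m+1)$-permutable but not $m$-permutable (Theorem \ref{thm:degree});
\item this variety can be taken to be idempotent, finitely based, congruence distributive, semisimple and generated by its finite members (Theorem \ref{thm:structure});
\item there is a $3$-permutable uniform variety with no cube term (Theorem \ref{thm:cube});
\item any strong Maltsev condition that fails in semilattices fails in some uniform variety (Corollary \ref{cor:semilattice}).
\end{itemize}
Thus McKenzie's theorem does not even extend to varieties generated by their finite members.

In our examples a single term provides an injection from each class of a congruence into every other class. On a finite algebra these injections are bijections, and their inverses yield a Maltsev term. On an infinite algebra we can arrange for their images to be so small that they preserve relations which no Maltsev term preserves.

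Section \ref{sec:prelim} fixes terminology and introduces the varieties to be studied. Section \ref{sec:uniform} establishes their uniformity and other positive properties. Section \ref{sec:degree} determines their degrees of permutability, and Section \ref{sec:strong} treats arbitrary strong Maltsev conditions.

\section{Preliminaries and Summary of Results}\label{sec:prelim}

We collect here the definitions and known theorems that we need, and tabulate our examples. Unexplained terms from universal algebra can be found in \cite{BS}.

\subsection{Conditions on congruences}

All operations have finite positive arity, and $\N=\{1,2,\dots\}$. An operation $f$ is {\em idempotent} if $f(x,\dots,x)=x$ for all $x$, and a variety is idempotent if all its basic operations are. A relation $R\subseteq A^k$ on an algebra $A$ is {\em compatible} if it is closed under the operations of $A^k$. A variety is {\em semisimple} if its subdirectly irreducible members are simple.

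A variety $\V$ is {\em uniform} if $|a/\theta|=|b/\theta|$ for every $A\in\V$, every congruence $\theta$ on $A$ and all $a,b\in A$. For $k\geq2$, it is {\em $k$-permutable} if any two congruences $\alpha,\beta$ on a member of $\V$ satisfy
\[
\alpha\circ\beta\circ\alpha\circ\cdots=\beta\circ\alpha\circ\beta\circ\cdots,
\]
with $k$ factors on each side. The least such $k$ is the {\em degree of permutability} of $\V$, and $\V$ is {\em permutable} if this degree is $2$.

\begin{thm}[Hagemann and Mitschke \cite{HM}]\label{thm:HM}
Let $n\in\N$. A variety is $(n+1)$-permutable if and only if it has ternary terms $p_1,\dots,p_n$ satisfying
\[
x=p_1(x,z,z),\qquad p_i(x,x,z)=p_{i+1}(x,z,z)\quad(1\leq i<n),\qquad p_n(x,x,z)=z.
\]
\end{thm}

When $n=1$, the term $p_1$ is called a {\em Maltsev term}. Our lower bounds will come from the following standard consequence.

\begin{cor}\label{cor:HM}
Let $R$ be a reflexive compatible binary relation on an algebra in an $(n+1)$-permutable variety. If $(a,b)\in R$, then there are elements $b=b_0,b_1,\dots,b_n=a$ with $(b_{i-1},b_i)\in R$ for $1\leq i\leq n$.
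\end{cor}

\begin{proof}
Applying $p_i$ to the pairs $(b,b),(a,b),(a,a)$ gives $\big(p_i(b,a,a),p_i(b,b,a)\big)\in R$. So we may take $b_i=p_i(b,b,a)$ for $i\geq1$.
\end{proof}

A {\em strong Maltsev condition} is a finite set $\Sigma$ of identities in finitely many operation symbols. A variety {\em satisfies} $\Sigma$ if the symbols can be replaced by terms of the variety in such a way that the identities hold. For instance, $k$-permutability for a fixed $k$ is a strong Maltsev condition, by Theorem \ref{thm:HM}.

We also need three results of J\'onsson. A non-trivial algebra is {\em finitely subdirectly irreducible} if its equality relation is not the intersection of two larger congruences.

\begin{thm}[J\'onsson \cite{Jonsson67,Jonsson79}]\label{thm:Jonsson}
Let $\V$ be a variety.
\begin{enumerate}
\item Suppose that $\V$ has ternary terms $d_0,\dots,d_n$ satisfying $d_0(x,y,z)=x$, $d_n(x,y,z)=z$ and $d_j(x,y,x)=x$ for all $j$, and such that any two consecutive terms agree either at $(x,x,z)$ or at $(x,z,z)$. Then $\V$ is congruence distributive.
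\item If $\V$ is congruence distributive and is generated by a class $\mathcal K$, then each finitely subdirectly irreducible member of $\V$ is a homomorphic image of a subalgebra of an ultraproduct of members of $\mathcal K$.
\item If $\V$ is congruence distributive and has finite signature, and its finitely subdirectly irreducible members are the models of a first-order sentence, then $\V$ is finitely based.
\end{enumerate}
\end{thm}

\subsection{Switch algebras}

Fix $m\in\N$, and consider the signature with one ternary symbol $t$ and quaternary symbols $s_1,\dots,s_m$. Define binary terms
\[
c_0(x,y)=x,\qquad c_i(x,y)=s_{i+1}(x,y,x,x)\quad(1\leq i<m),\qquad c_m(x,y)=y.
\]

\begin{defn}
We denote by $\U_m$ the variety defined by the following identities, where $1\leq i\leq m$:
\begin{align}
t(u,u,v)&=v,\tag{U1}\label{U1}\\
s_i(x,x,u,v)&=x,\tag{U2}\label{U2}\\
s_i(x,y,u,u)&=c_{i-1}(x,y),\tag{U3}\label{U3}\\
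s_i\big(x,y,t(x,u,v),t(y,u,v)\big)&=c_i(x,y).\tag{U4}\label{U4}
\end{align}
\end{defn}

By \eqref{U1} and \eqref{U2}, $\U_m$ is idempotent. The next definition will supply us with members of $\U_m$. A {\em path of length $m$} on a set $A$ is a sequence $c_0,\dots,c_m$ of idempotent binary operations on $A$ in which $c_0$ is the first projection and $c_m$ is the second.

\begin{defn}\label{defn:switch}
An algebra $(A;t,s_1,\dots,s_m)$ is a {\em switch algebra of length $m$} if:
\begin{enumerate}
\item for all $u,v\in A$, the map $x\mapsto t(x,u,v)$ is injective and sends $u$ to $v$;
\item there is a path $c_0,\dots,c_m$ on $A$ such that, for $1\leq i\leq m$,
\[
s_i(x,y,u,v)=\begin{cases}c_{i-1}(x,y)&\text{if }u=v,\\ c_i(x,y)&\text{if }u\neq v.\end{cases}
\]
\end{enumerate}
\end{defn}

The operations of the path are those induced by the terms $c_i$, so the notation is consistent. When $m=1$, the operation $s_1$ is the switching function familiar from the theory of discriminator varieties \cite{BS}. For larger $m$, the passage from $x$ to $y$ is spread over $m$ steps.

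We write $\Sw_m$ for the variety generated by the switch algebras of length $m$. We write $\La_m$ for the variety generated by all expansions of these algebras by the operations $\min$ and $\max$ of a linear order.

\begin{rem}\label{rem:pad}
Adjoining $s_{m+1}(x,y,u,v)=y$ to a switch algebra of length $m$ gives a switch algebra of length $m+1$ with the same term operations. Hence a strong Maltsev condition that fails in $\Sw_m$ also fails in $\Sw_{m'}$ for all $m'\geq m$.
\end{rem}

\subsection{Summary of results}

Table \ref{table:results} compares our examples with the locally finite case. Cube terms, which generalise both Maltsev terms and near-unanimity terms, are defined in Section \ref{sec:degree}. The `Yes' entries in the last column are witnessed by a Maltsev term in the first row, and by the lattice majority term in the third.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
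\hline
Uniform variety & Generated by & Degree of & Cube term?\\
 & finite members? & permutability & \\
\hline\hline
Locally finite \cite{McKenzie} & Yes & $2$ & Yes\\
$\Sw_m$, $m\geq2$ & Yes & $m+1$ & No\\
$\La_m$, $m\geq2$ & Yes & $m+1$ & Yes\\
\hline
\end{tabular}
\vspace{0.5em}
\caption{Properties of some uniform varieties.}
\label{table:results}
\end{table}

\section{Switch Algebras: Uniformity}\label{sec:uniform}

We first derive the consequences of the identities \eqref{U1}--\eqref{U4}, and then specialise to $\Sw_m$ and $\La_m$.

\begin{prop}\label{prop:uniform}
For any $A\in\U_m$ and $u,v\in A$, the map $x\mapsto t(x,u,v)$ is injective. Consequently, $\U_m$ is uniform.
\end{prop}

\begin{proof}
Suppose that $t(a,u,v)=t(b,u,v)$. By \eqref{U3} and \eqref{U4},
\[
c_{i-1}(a,b)=s_i\big(a,b,t(a,u,v),t(b,u,v)\big)=c_i(a,b)\qquad(1\leq i\leq m).
\]
Therefore $a=c_0(a,b)=c_m(a,b)=b$.

Now let $\theta$ be a congruence on $A$. If $x\in u/\theta$, then $t(x,u,v)$ is $\theta$-related to $t(u,u,v)=v$. Our map thus restricts to an injection $u/\theta\to v/\theta$. Interchanging $u$ and $v$ gives an injection in the other direction, so $|u/\theta|=|v/\theta|$ by the Cantor--Bernstein theorem.
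\end{proof}

\begin{prop}\label{prop:upper}
The variety $\U_m$ is $(m+1)$-permutable and congruence distributive.
\end{prop}

\begin{proof}
For $1\leq i\leq m$, put
\[
p_i(x,y,z)=s_i\big(x,z,t(y,z,z),t(z,z,z)\big).
\]
From \eqref{U3}, \eqref{U4} and \eqref{U2}, respectively, we obtain
\[
p_i(x,z,z)=c_{i-1}(x,z),\qquad p_i(x,x,z)=c_i(x,z),\qquad p_i(x,y,x)=x.
\]
So $p_1,\dots,p_m$ are as in Theorem \ref{thm:HM}. Moreover, the terms given by $d_{2i}(x,y,z)=c_i(x,z)$ and $d_{2i-1}=p_i$ form a sequence $d_0,\dots,d_{2m}$ as in Theorem \ref{thm:Jonsson}(1).
\end{proof}

Next we locate the switch algebras inside $\U_m$.

\begin{lem}\label{lem:switch}
The switch algebras of length $m$ are precisely the members of $\U_m$ satisfying
\begin{equation}\label{eq:switch}
u\neq v\ \Rightarrow\ s_i(x,y,u,v)=c_i(x,y)\qquad(1\leq i\leq m).
\end{equation}
Every non-trivial switch algebra is simple.
\end{lem}

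\begin{proof}
A switch algebra satisfies \eqref{U1}--\eqref{U3} and \eqref{eq:switch} by definition. It also satisfies \eqref{U4}: if $x\neq y$ then $t(x,u,v)\neq t(y,u,v)$, and if $x=y$ then both sides equal $x$. Conversely, consider a member of $\U_m$ satisfying \eqref{eq:switch}. Condition (1) of Definition \ref{defn:switch} holds by \eqref{U1} and Proposition \ref{prop:uniform}, and condition (2) holds by \eqref{U2}, \eqref{U3} and \eqref{eq:switch}.

Finally, let $\theta$ be a congruence on a switch algebra that relates distinct elements $u$ and $v$. For any $a,b$ and any $i$ we have
\[
c_{i-1}(a,b)=s_i(a,b,u,u)\mathrel{\theta}s_i(a,b,u,v)=c_i(a,b).
\]
Hence $(a,b)\in\theta$.
\end{proof}

\begin{thm}\label{thm:structure}
Each of $\Sw_m$ and $\La_m$ is idempotent, uniform, $(m+1)$-permutable, congruence distributive, semisimple, finitely based, and generated by its finite members.
\end{thm}

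\begin{proof}
By Lemma \ref{lem:switch}, both varieties satisfy \eqref{U1}--\eqref{U4}, and their basic operations are idempotent. The congruences of an algebra form a sublattice of those of any reduct. So Propositions \ref{prop:uniform} and \ref{prop:upper} give the next three properties.

Let $\mathcal K$ be the class by which we defined the variety in question to be generated. By Lemma \ref{lem:switch}, $\mathcal K$ is axiomatised by finitely many universal sentences, so it is closed under subalgebras and ultraproducts. It contains the trivial algebras and its other members are simple, so it is also closed under homomorphic images. By Theorem \ref{thm:Jonsson}(2), the finitely subdirectly irreducible members of the variety are exactly the non-trivial members of $\mathcal K$. The variety is therefore semisimple, and it is finitely based by Theorem \ref{thm:Jonsson}(3).

It remains to show that an identity which fails in some $A\in\mathcal K$ fails in a finite member of $\mathcal K$. Fix an assignment at which it fails, and let $F\subseteq A$ be the finite set of values taken by the subterms of its two sides. Define a path on $F$ by
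\[
c_i'(x,y)=\begin{cases}c_i(x,y)&\text{if }c_i(x,y)\in F,\\ x&\text{otherwise.}\end{cases}
\]
For $u,v\in F$, the restriction of $x\mapsto t(x,u,v)$ to $\{x\in F:t(x,u,v)\in F\}$ is a partial bijection of $F$ sending $u$ to $v$. Extend it to a permutation $x\mapsto t'(x,u,v)$ of $F$. In the case of $\La_m$, give $F$ the order inherited from $A$. These data make $F$ into a member of $\mathcal K$. Each basic operation of $F$ agrees with the corresponding operation of $A$ whenever the latter takes its value in $F$. By induction, every subterm has the same value in $F$ as in $A$, so the identity fails in $F$.
\end{proof}

\begin{rem}\label{rem:finite}
In a finite member of $\U_m$ the maps $x\mapsto t(x,u,v)$ are permutations, so a common iterate gives a term $t^-(x,u,v)$ inducing their inverses. Then $t\big(t^-(x,y,y),y,z\big)$ is a Maltsev term for that algebra, in agreement with McKenzie's theorem. The number of iterations depends on the algebra.
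\end{rem}

\section{Switch Algebras: Degree of Permutability}\label{sec:degree}

In view of Remark \ref{rem:finite}, lower bounds have to come from infinite algebras. We begin with a general way of building these, and then apply it to two families of relations.

Call a surjection $\pi:A\to B$ an {\em inflation} if $|\pi^{-1}(b)|=|A|$ for all $b\in B$. For example, when $B$ is finite and non-empty, the projection $B\times\N\to B$ is an inflation.

\begin{lem}\label{lem:lift}
Let $\pi:A\to B$ be an inflation, and let $c_0,\dots,c_m$ be a path on $B$. Then $A$ carries a switch algebra of length $m$ such that, for all $x,y,u,v\in A$ and $1\leq i\leq m$,
\begin{align}
\pi\, t(x,u,v)&=\pi v,\label{eq:t}\\
\pi\, s_i(x,y,u,v)&\in\big\{c_{i-1}(\pi x,\pi y),\ c_i(\pi x,\pi y)\big\}.\label{eq:s}
\end{align}
\end{lem}

\begin{proof}
For each $u,v\in A$, choose a bijection from $A$ to the fibre $\pi^{-1}(\pi v)$ that sends $u$ to $v$, and denote it by $x\mapsto t(x,u,v)$. Let $\widehat c_0$ and $\widehat c_m$ be the two projections on $A$. For $0<i<m$, let $\widehat c_i(x,y)$ be any element of the fibre over $c_i(\pi x,\pi y)$, subject to $\widehat c_i(x,x)=x$; this is possible because $c_i$ is idempotent. Then $\widehat c_0,\dots,\widehat c_m$ is a path on $A$, and the resulting switch algebra satisfies \eqref{eq:t} and \eqref{eq:s}.
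\end{proof}

For $R\subseteq B^k$, write
\[
R^*=\big\{(x_1,\dots,x_k)\in A^k:(\pi x_1,\dots,\pi x_k)\in R\big\}.
\]
The condition that will make $R^*$ compatible is taken from the work of Larose, Loten and Tardif \cite{LLT} on first-order definable constraint satisfaction problems.

\begin{defn}
A path $c_0,\dots,c_m$ on $B$ is a {\em link} for $R\subseteq B^k$ if
\[
\big(c_{j_1}(a_1,b_1),\dots,c_{j_k}(a_k,b_k)\big)\in R
\]
whenever $(a_1,\dots,a_k),(b_1,\dots,b_k)\in R$, $1\leq i\leq m$ and $j_1,\dots,j_k\in\{i-1,i\}$.
\end{defn}

\begin{prop}\label{prop:link}
In the situation of Lemma \ref{lem:lift}, if $c_0,\dots,c_m$ is a link for $R$, then $R^*$ is a compatible relation on $A$.
\end{prop}

\begin{proof}
Let $\mathbf x,\mathbf y,\mathbf u,\mathbf v\in R^*$, and apply $\pi$ and the operations coordinatewise. By \eqref{eq:t} we have $\pi\,t(\mathbf x,\mathbf u,\mathbf v)=\pi\mathbf v\in R$. By \eqref{eq:s}, the $l$th coordinate of $\pi\,s_i(\mathbf x,\mathbf y,\mathbf u,\mathbf v)$ is $c_{j_l}(\pi x_l,\pi y_l)$ for some $j_l\in\{i-1,i\}$. This tuple belongs to $R$ by the definition of a link.
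\end{proof}

We can now answer the question raised in the introduction.

\begin{thm}\label{thm:degree}
For every $m\geq2$, the uniform varieties $\U_m$, $\Sw_m$ and $\La_m$ are $(m+1)$-permutable but not $m$-permutable. In particular, a uniform variety need not be permutable.
\end{thm}

\begin{proof}
Uniformity and $(m+1)$-permutability were proved in Section \ref{sec:uniform}. For the lower bound, let
\[
B=\{0,1,\dots,m\}\qquad\text{and}\qquad E=\{(a,a')\in B^2:a\leq a'+1\},
\]
and for $0\leq i\leq m$ define
\[
c_i(a,b)=\max\big(\min(a,b),\ \min(a,m-i),\ \min(b,i)\big).
\]
Then $c_i(a,a)=a$, $c_0(a,b)=a$ and $c_m(a,b)=b$, so we have a path on $B$.

We claim that this path is a link for $E$. Let $(a,a'),(b,b')\in E$ and $|i-j|\leq1$. Each of the numbers $a,b,m-i,i$ exceeds the corresponding one of $a',b',m-j,j$ by at most $1$. The operations $\min$ and $\max$ are monotone and commute with adding $1$ to all arguments. Hence $c_i(a,b)\leq c_j(a',b')+1$, which proves the claim.

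Let $A=B\times\N$, with $\pi$ the first projection, and make $A$ into a switch algebra by Lemma \ref{lem:lift}. The relation $E^*$ is reflexive, and is compatible by Proposition \ref{prop:link}. Order $A$ lexicographically. Then $\pi$ preserves $\min$ and $\max$, and $E$ is closed under both, so $E^*$ is also compatible with the expansion of $A$ to a member of $\La_m$.

Put $a=(0,1)$ and $b=(m,1)$, so that $(a,b)\in E^*$. If any of the three varieties were $m$-permutable, Corollary \ref{cor:HM} would give elements $b=b_0,\dots,b_{m-1}=a$ with $\pi b_{i-1}\leq\pi b_i+1$ for each $i$. But then
\[
m=\pi b\leq\pi a+(m-1)=m-1,
\]
which is absurd.
\end{proof}

\begin{rem}
The proof exhibits a specific pair of congruences that do not permute. Let $\alpha$ and $\beta$ be the kernels of the first and second projections of the algebra $E^*\leq A^2$. We have $(a,a)\mathrel{\alpha}(a,b)\mathrel{\beta}(b,b)$. The only pair that could connect $(a,a)$ to $(b,b)$ in the opposite order is $(b,a)$, and this is not in $E^*$.
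\end{rem}

Permutability can be weakened in a second direction. For $k\geq2$, list the $2^k-1$ columns in $\{x,y\}^k$ other than $(x,\dots,x)$. A {\em $k$-cube term} \cite{BIMMVW} is a term of arity $2^k-1$ which, when applied coordinatewise to these columns, identically yields $(x,\dots,x)$. A {\em cube term} is a $k$-cube term for some $k$. The relations in the next proof are the usual obstruction to such terms; see \cite{MMM}.

\begin{thm}\label{thm:cube}
For $m\geq2$, the variety $\Sw_m$ has no cube term. In particular, $\Sw_2$ is a $3$-permutable uniform variety with no cube term.
\end{thm}

\begin{proof}
By Remark \ref{rem:pad}, we may assume that $m=2$. Let $B=\{0,1\}$ and $R_k=B^k\setminus\{(0,\dots,0)\}$, and consider the path with middle operation $c_1=\max$. Let $\mathbf a,\mathbf b\in R_k$. A tuple obtained by applying $c_0$ or $c_1$ in each coordinate lies above $\mathbf a$, and one obtained by applying $c_1$ or $c_2$ lies above $\mathbf b$. So the path is a link for every $R_k$.

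By Lemma \ref{lem:lift} and Proposition \ref{prop:link}, there is a switch algebra on $B\times\N$ with which every $R_k^*$ is compatible. Take $x=(0,1)$ and $y=(1,1)$. All columns in $\{x,y\}^k$ belong to $R_k^*$ except for $(x,\dots,x)$, so there is no $k$-cube term.
\end{proof}

\section{Strong Maltsev Conditions}\label{sec:strong}

We now turn from particular conditions to strong Maltsev conditions in general. We shall show that certain varieties, including those of semilattices and of distributive lattices, can be approximated arbitrarily well by uniform ones.

Throughout this section, $D$ is an algebra with the following properties:
\begin{enumerate}
\item[(D1)] $D$ generates a locally finite variety;
\item[(D2)] $D$ has a term operation $\vee$ that is a semilattice operation;
\item[(D3)] every basic operation of $D$ is monotone for the order given by $a\leq b\Leftrightarrow a\vee b=b$.
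\end{enumerate}
By (D1), the $r$-ary term operations of $D$ form a finite poset under the pointwise order. Let $\ell(r)$ be the greatest number of strict inequalities in a chain in this poset.

Fix $n\in\N$. Let $A=D^{\N}$, and let $\pi:A\to D^n$ be the projection onto the first $n$ coordinates. Deleting these coordinates maps each fibre bijectively onto a copy of $A$, so $\pi$ is an inflation. For $0\leq i\leq n$, define a binary operation $e_i$ on $D^n$ by
\[
e_i(a,b)_k=\begin{cases}a_k&\text{if }k\leq n-i,\\ a_k\vee b_k&\text{if }k>n-i.\end{cases}
\]
Since $e_n$ is commutative, the formulae
\[
c_i(a,b)=e_i(a,b)\qquad\text{and}\qquad c_{2n-i}(a,b)=e_i(b,a)\qquad(0\leq i\leq n)
\]
define a path of length $2n$ on $D^n$. Let $A_n$ be the direct power $D^{\N}$, expanded by operations $t,s_1,\dots,s_{2n}$ obtained from this path by Lemma \ref{lem:lift}. We write $\W_n(D)$ for the variety generated by $A_n$.

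The new operations do not act coordinatewise, but they can be bounded on both sides by operations that do. For $\mathbf a\in A^r$ and $k\in\N$, let $\mathbf a_k\in D^r$ denote the tuple of $k$th coordinates.

\begin{defn}
An $r$-ary operation $f$ on $A$ is {\em controlled} by a chain $f_0\leq f_1\leq\dots\leq f_n$ of $r$-ary term operations of $D$ if
\[
f_{k-1}(\mathbf a_k)\leq f(\mathbf a)_k\leq f_k(\mathbf a_k)\qquad\text{for all }\mathbf a\in A^r\text{ and }1\leq k\leq n.
\]
\end{defn}

\begin{lem}\label{lem:controlled}
Every term operation of $A_n$ is controlled by some chain.
\end{lem}

\begin{proof}
The projections and the operations of $D^{\N}$ are controlled by constant chains. By \eqref{eq:t}, the same is true of $t$.

Let $1\leq i\leq n$ and put $l=n-i+1$. By \eqref{eq:s}, the $k$th coordinate of $s_i(x,y,u,v)$ is $x_k$ if $k<l$, is $x_k\vee y_k$ if $l<k\leq n$, and is one of these two elements if $k=l$. So $s_i$ is controlled by the chain
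\[
f_k(x,y,u,v)=\begin{cases}x&\text{if }k<l,\\ x\vee y&\text{if }k\geq l.\end{cases}
\]
Interchanging $x$ and $y$ on the right gives a chain controlling $s_{2n-i+1}$. This deals with all the basic operations.

Now let $h=f(g^1,\dots,g^r)$, where $f$ is controlled by $(f_k)$ and each $g^j$ is controlled by $(g^j_k)$. Put $h_k=f_k(g^1_k,\dots,g^r_k)$. All term operations of $D$ are monotone by (D3), so $h_0\leq\dots\leq h_n$. Furthermore,
\[
h(\mathbf a)_k\leq f_k\big(g^1(\mathbf a)_k,\dots,g^r(\mathbf a)_k\big)\leq f_k\big(g^1_k(\mathbf a_k),\dots,g^r_k(\mathbf a_k)\big)=h_k(\mathbf a_k).
\]
The same calculation with lower bounds gives $h(\mathbf a)_k\geq h_{k-1}(\mathbf a_k)$. Thus $h$ is controlled by $(h_k)$, and the lemma follows by induction on terms.
\end{proof}

\begin{thm}\label{thm:approx}
Let $D$ satisfy {\rm(D1)--(D3)}. The variety $\W_n(D)$ is uniform and satisfies every identity of $D$. If $\Sigma$ is a strong Maltsev condition whose symbols have arities $r_1,\dots,r_q$, and
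\[
n>\ell(r_1)+\dots+\ell(r_q),
\]
then $\W_n(D)$ satisfies $\Sigma$ if and only if the variety generated by $D$ does.
\end{thm}

\begin{proof}
The algebra $A_n$ is an expansion of a switch algebra, so $\W_n(D)$ is uniform by Lemma \ref{lem:switch} and Proposition \ref{prop:uniform}. It is also an expansion of a power of $D$. Hence $\W_n(D)$ satisfies the identities of $D$, and the `if' part follows.

Conversely, suppose that term operations $f^1,\dots,f^q$ of $A_n$ satisfy $\Sigma$. By Lemma \ref{lem:controlled}, each $f^j$ is controlled by a chain $f^j_0\leq\dots\leq f^j_n$. At most $\ell(r_j)$ of the inequalities in this chain are strict. By the assumption on $n$, there is therefore some $k\in\{1,\dots,n\}$ with $f^j_{k-1}=f^j_k$ for all $j$. For this $k$ we have
\[
f^j(\mathbf a)_k=f^j_k(\mathbf a_k)\qquad\text{for all }j\text{ and all }\mathbf a\in A^{r_j}.
\]
In other words, projection onto the $k$th coordinate is a surjective homomorphism
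\[
(A;f^1,\dots,f^q)\to(D;f^1_k,\dots,f^q_k).
\]
Identities pass to homomorphic images, so the term operations $f^1_k,\dots,f^q_k$ of $D$ satisfy $\Sigma$.
\end{proof}

Taking $D$ to be the two-element semilattice, and then the two-element lattice, we obtain:

\begin{cor}\label{cor:exact}
A strong Maltsev condition holds in every uniform variety with a semilattice term if and only if it holds in semilattices. It holds in every uniform variety with distributive lattice terms if and only if it holds in distributive lattices.
\end{cor}

For semilattices, the varieties $\Sw_m$ already suffice, and there is an explicit bound.

\begin{cor}\label{cor:semilattice}
Let $\Sigma$ be a strong Maltsev condition that fails in semilattices, with symbols of arities $r_1,\dots,r_q$. Then $\Sigma$ fails in $\Sw_m$ whenever
\[
m\geq2+2\sum_{j=1}^q(r_j-1).
\]
Consequently, every strong Maltsev condition satisfied by all uniform varieties is satisfied by semilattices.
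\end{cor}

\begin{proof}
Let $D$ be the two-element semilattice. Its $r$-ary term operations are the joins of non-empty sets of variables, so $\ell(r)=r-1$. Put $n=1+\sum_j(r_j-1)$. By Theorem \ref{thm:approx}, no term operations of $A_n$ satisfy $\Sigma$. The same is then true of its reduct $(A;t,s_1,\dots,s_{2n})$, which belongs to $\Sw_{2n}$. Now apply Remark \ref{rem:pad}.
\end{proof}

Day \cite{Day} proved that a variety is congruence modular if and only if, for some $q$, it has a sequence of $q$ quaternary terms satisfying a certain finite set of identities. These are known as {\em Day terms}. The variety of semilattices is not congruence modular \cite{FN}, so Corollary \ref{cor:semilattice} gives:

\begin{cor}\label{cor:Day}
Any sequence of Day terms for $\Sw_m$ has more than $(m-2)/6$ members.
\end{cor}

Thus neither conclusion of Hagemann's theorem holds with a universal bound, even for uniform varieties.

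We finish with two questions that our results leave open. Uniformity does imply some non-trivial strong Maltsev conditions, such as the weakest idempotent one, due to Ol\v{s}\'ak \cite{Olsak}. Corollary \ref{cor:semilattice} restricts these conditions but does not determine them.

\begin{op}
Does every strong Maltsev condition satisfied by all uniform varieties hold in all congruence modular varieties?
\end{op}

The free algebras of $\Sw_m$ are residually finite by Theorem \ref{thm:structure}, but $\Sw_m$ has simple members of every infinite cardinality.

\begin{op}
Is a uniform variety permutable if all of its subdirectly irreducible members are finite?
\end{op}

\begin{thebibliography}{99}

\bibitem{BR1} G.~D.~Barbour and J.~G.~Raftery. On the degrees of permutability of subregular varieties. {\em Czechoslovak Math. J.}, 47:317--325, 1997.

\bibitem{BR2} G.~D.~Barbour and J.~G.~Raftery. Ideal determined varieties have unbounded degrees of permutability. {\em Quaestiones Math.}, 20, 1997.

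\bibitem{BIMMVW} J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard. Varieties with few subalgebras of powers. {\em Trans. Amer. Math. Soc.}, 362:1445--1473, 2010.

\bibitem{BDT} S.~Bulman-Fleming, A.~Day and W.~Taylor. Regularity and modularity of congruences. {\em Algebra Universalis}, 4:58--60, 1974.

\bibitem{BS} S.~Burris and H.~P.~Sankappanavar. {\em A Course in Universal Algebra}. Springer, 1981.

\bibitem{Chajda} I.~Chajda. Uniformity of congruences in coherent varieties. {\em Math. Bohem.}, 125:269--273, 2000.

\bibitem{Day} A.~Day. A characterization of modularity for congruence lattices of algebras. {\em Canad. Math. Bull.}, 12:167--173, 1969.

\bibitem{FN} R.~Freese and J.~B.~Nation. Congruence lattices of semilattices. {\em Pacific J. Math.}, 49:51--58, 1973.

\bibitem{Hagemann} J.~Hagemann. On regular and weakly regular congruences. Preprint 75, Technische Hochschule Darmstadt, 1973.

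\bibitem{HM} J.~Hagemann and A.~Mitschke. On $n$-permutable congruences. {\em Algebra Universalis}, 3:8--12, 1973.

\bibitem{Jonsson67} B.~J\'onsson. Algebras whose congruence lattices are distributive. {\em Math. Scand.}, 21:110--121, 1967.

\bibitem{Jonsson79} B.~J\'onsson. On finitely based varieties of algebras. {\em Colloq. Math.}, 42:255--261, 1979.

\bibitem{LLT} B.~Larose, C.~Loten and C.~Tardif. A characterisation of first-order constraint satisfaction problems. {\em Log. Methods Comput. Sci.}, 3(4:6):1--22, 2007.

\bibitem{MMM} P.~Markovi\'c, M.~Mar\'oti and R.~McKenzie. Finitely related clones and algebras with cube terms. {\em Order}, 29:345--359, 2012.

\bibitem{McKenzie} R.~McKenzie. Narrowness implies uniformity. {\em Algebra Universalis}, 15:67--85, 1982.

\bibitem{Olsak} M.~Ol\v{s}\'ak. The weakest nontrivial idempotent equations. {\em Bull. Lond. Math. Soc.}, 49:1028--1047, 2017.

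\bibitem{Schmidt} E.~T.~Schmidt. \"Uber regul\"are Mannigfaltigkeiten. {\em Acta Sci. Math. (Szeged)}, 31, 1970.

\bibitem{Taylor} W.~Taylor. Uniformity of congruences. {\em Algebra Universalis}, 4:342--360, 1974.

\end{thebibliography}

\end{document}
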